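\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\subjclass[2020]{Primary 05E45; Secondary 20D30, 06A07.}

\title{Chains of modular elements and sharp bounds on shellable skeleta}
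\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe proved that a lattice with a left-modular chain of length $r$ has a vertex-decomposable $(r-2)$-skeleton, provided that the lattice is graded or the chain is modular. We show that the $(r-1)$-skeleton is then always vertex-decomposable, and we identify the only obstruction for the $r$-skeleton. For an arbitrary left-modular chain we give an exact formula for the depth of the order complex.

These results lead to optimal bounds for subgroup lattices. If a finite group has chief length $r$, then the $r$-skeleton of its subgroup lattice is vertex-decomposable, and is pure of dimension $r$ exactly when the group is not solvable. More generally, the $(r+n+c-2)$-skeleton is pure and vertex-decomposable, where $n$ and $c$ count the maximal elements and the components of the poset of nonabelian simple sections. This is best possible for all $r$, $n$ and $c$. The results on groups use the classification of finite simple groups.
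\end{abstract}

\maketitle

\section{Introduction}

A chain of modular elements in a lattice $L$ controls the low-dimensional skeleta of the order complex $|L|$. If the chain is maximal, then $L$ is supersolvable in the sense of Stanley \cite{Stanley}, and Bj\"orner \cite{Bjorner} shelled all of $|L|$. For a modular chain of any length $r$, Hersh and Shareshian \cite{HS} showed that $|L|$ is $(r-3)$-connected. Woodroofe strengthened this as follows, proving a conjecture of Hersh.

\begin{thm}[{Woodroofe \cite{W12}}]\label{thm:W}
Let $L$ be a lattice with a left-modular chain of length $r$. If $L$ is graded or the chain is modular, then the $(r-2)$-skeleton of $|L|$ is pure and vertex-decomposable. The $(r-1)$-skeleton is vertex-decomposable if it is pure.
\end{thm}

In this paper we determine how far up such results extend, both for general lattices and for subgroup lattices.

Call a chain $\hat0=x_0<x_1<\dots<x_t=\hat1$ an \emph{obstruction of length $t$} if all but one of its steps are cover relations, and the remaining open interval $(x_{j-1},x_j)$ has at least two connected components with more than one element.

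\begin{thm}\label{thm:main}
Let $L$ be a lattice with a left-modular chain of length $r$, and suppose that $L$ is graded or the chain is modular.
\begin{enumerate}
\item The $(r-1)$-skeleton of $|L|$ is vertex-decomposable, whether or not it is pure.
\item The $r$-skeleton of $|L|$ is vertex-decomposable if $L$ has no obstruction of length $r$, and is not shellable otherwise.
\end{enumerate}
\end{thm}

Obstructions occur for every $r$. For an arbitrary left-modular chain, even the $2$-skeleton can fail to be shellable, however large $r$ is (Example~\ref{ex:leftmod}). The correct general statement involves the \emph{tight} chains, those for which the left-modular labeling is constant on each interval between consecutive elements. Theorem~\ref{thm:main} holds for every left-modular chain once $r$ is replaced by the least length of a tight chain.

Tight chains also determine the depth. Write $d(L)=\depth|L|+2$, and let $\nu(L)$ be the largest $k$ such that the $(k-2)$-skeleton of $|L|$ is vertex-decomposable and pure of dimension $k-2$.

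\begin{thm}\label{thm:depth}
For any left-modular chain in any lattice $L$,
\[
d(L)=\min\sum_{j=1}^{t}d([x_{j-1},x_j])
\quad\text{and}\quad
\nu(L)\geq\min\sum_{j=1}^{t}\nu([x_{j-1},x_j]),
\]
where the minima are over all tight chains $\hat0=x_0<\dots<x_t=\hat1$.
\end{thm}

\medskip

Our principal application is to the subgroup lattice $L(G)$ of a group $G\neq1$ with a chief series of length $r$. If $G$ is solvable, then $\depth|L(G)|=r-2$. If not, then Shareshian \cite{Sh} showed that $|L(G)|$ is not shellable. On the other hand, Woodroofe \cite[Theorem 1.2]{W12} showed that its $(r-1)$-skeleton is pure and shellable, so that the depth is at least $r-1$. We know of no later improvement of this bound. It turns out that it is never attained.

\begin{thm}\label{thm:gap}
Let $G$ be a nontrivial group of chief length $r$. The $r$-skeleton of $|L(G)|$ is vertex-decomposable, and it is pure of dimension $r$ if and only if $G$ is not solvable. Hence $\depth|L(G)|=r-2$ if $G$ is solvable, and $\depth|L(G)|\geq r$ otherwise.
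\end{thm}

For every $r$ there is a group for which the $(r+1)$-skeleton is not shellable. Groups with many simple sections do better, however. Let $\cS(G)$ be the set of isomorphism types of nonabelian simple sections of $G$, ordered by the relation of being a section. Let $n(G)$ be the number of maximal elements of $\cS(G)$, and $c(G)$ the number of its connected components. Both numbers are $0$ if $G$ is solvable, and both are positive otherwise.

\begin{thm}\label{thm:groups}
Let $G$ be a nontrivial group of chief length $r$, and put $n=n(G)$ and $c=c(G)$. Then the $(r+n+c-2)$-skeleton of $|L(G)|$ is vertex-decomposable and pure of dimension $r+n+c-2$.

For all integers $r\geq n\geq c\geq1$, there is a group with these parameters such that $\depth|L(G)|=r+n+c-2$.
\end{thm}

In particular, $|L(G)|$ is $(r+n+c-3)$-connected, and every maximal chain of $L(G)$ has length at least $r+n+c$. The latter extends the bound $r+2$ of Shareshian and Woodroofe \cite{ShW} for non-solvable groups.

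A bound on the lengths of maximal chains was enough to reach dimension $r-1$ in \cite{W12}. It cannot reach dimension $r$, since a disconnected interval may have only long maximal chains. We exclude such intervals with the following result.

\begin{thm}\label{thm:conn}
Let $T$ be a nonabelian simple group and $A$ a solvable subgroup of $\Aut(T)$. Then the poset of nontrivial proper $A$-invariant subgroups of $T$ is connected.
\end{thm}

The case $A=1$ is due to Shen \cite{Shen}; see also \cite{Freedman}. Disconnected intervals in general subgroup lattices were studied by Aschbacher \cite{Asch}. Theorems~\ref{thm:gap}--\ref{thm:conn} depend on the classification of finite simple groups, while the bound $r-1$ of \cite{W12} does not.

\smallskip

Our main tool on the lattice side is a vertex decomposition that ends at the links of tight chains. Like the decompositions of Bj\"orner and Wachs \cite[Section 11]{BW} and of \cite[Section 4]{W12}, it repeatedly removes an element that lies on no ascent. We arrange it so that no purity is needed and nothing is lost at the final step. Related uses of left-modular elements are the Homotopy Complementation Formula \cite{BjWalker}, as applied in \cite{HS}, and the shellings by Schweig and Woodroofe \cite{SchW} of lattices having a left-modular coatom in every interval.

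\medskip

Section~\ref{sec:background} collects background. In Section~\ref{sec:tight} we introduce tight chains and construct the decomposition, and in Section~\ref{sec:skeleta} we deduce Theorems~\ref{thm:main} and~\ref{thm:depth}. Section~\ref{sec:invariant} contains the proof of Theorem~\ref{thm:conn}. In Section~\ref{sec:subgroup} we combine these results to prove Theorems~\ref{thm:gap} and~\ref{thm:groups}.

Lattices, complexes and groups are finite throughout, apart from the algebraic groups in Section~\ref{sec:invariant}. Lattices have $\hat0\neq\hat1$.

\section{Notation and background}\label{sec:background}

\subsection{Modular and left-modular elements}

An element $m$ of a lattice is \emph{left-modular} if $(a\vee m)\wedge b=a\vee(m\wedge b)$ whenever $a\leq b$. Equivalently, no two elements $a<b$ have both the same meet and the same join with $m$ \cite{LS}. The element $m$ is \emph{modular} if in addition $(m\vee x)\wedge z=m\vee(x\wedge z)$ for all $x$ and all $z\geq m$. A \emph{(left-)modular chain} is a chain from $\hat0$ to $\hat1$ of (left-)modular elements.

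\subsection{Posets and topology}

The \emph{order complex} $|P|$ of a bounded poset $P$ consists of the chains of $P\setminus\{\hat0,\hat1\}$. If $P$ has two elements, then $|P|=\{\emptyset\}$, which we regard as a simplex of dimension $-1$.

A chain $\mathbf x=\{\hat0=x_0<\dots<x_t=\hat1\}$ is a \emph{spanning chain} of length $t$, and the intervals $[x_{j-1},x_j]$ are its \emph{gaps}. The link in $|P|$ of the face $\{x_1,\dots,x_{t-1}\}$ is the join
\[
\Lambda(\mathbf x)=|[x_0,x_1]|*\dots*|[x_{t-1},x_t]|.
\]

We write $\skel_k\Delta$ for the subcomplex of faces of $\Delta$ of dimension at most $k$, with $\skel_k\Delta=\{\emptyset\}$ for $k\leq-1$. If $\sigma$ is a face of $\skel_k\Delta$, then its link in $\skel_k\Delta$ is $\skel_{k-\#\sigma}\link_\Delta\sigma$.

\subsection{Shellings and vertex-decomposability}

Shellability is meant in the nonpure sense of \cite{BW}. A vertex $v$ of $\Delta$ is a \emph{shedding vertex} if for each face $\sigma\ni v$ there is a vertex $w\notin\sigma$ such that $(\sigma\setminus v)\cup w$ is a face. Such a vertex remains a shedding vertex in any join $\Delta*\Gamma$, and in $\skel_k\Delta$ for any $k\geq0$. A complex $\Delta$ is \emph{vertex-decomposable} if it is a simplex, or if it has a shedding vertex $v$ such that $\Delta\setminus v$ and $\link_\Delta v$ are vertex-decomposable.

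\begin{lem}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item \emph{\cite[Lemma 6]{Wachs}} If $v$ is a shedding vertex of $\Delta$, and $\Delta\setminus v$ and $\link_\Delta v$ are shellable, then $\Delta$ is shellable. In particular, vertex-decomposable complexes are shellable.
\item \emph{\cite[Section 3]{W11}} Shellability and vertex-decomposability pass to links. Vertex-decomposability passes to skeleta.
\item \emph{\cite[Lemma 6.12]{Jonsson}} If $\skel_a\Sigma$ and $\skel_b\Gamma$ are vertex-decomposable and pure of dimensions $a$ and $b$, then $\skel_{a+b+1}(\Sigma*\Gamma)$ is vertex-decomposable.
\item A complex of dimension at most $1$ is vertex-decomposable if at most one of its components contains an edge, and is not shellable otherwise.
\end{enumerate}
\end{lem}

For the positive assertion in (4), shed the isolated vertices and then shed non-cut vertices one at a time. For the negative one, the first edge listed from a second component is disjoint from all earlier facets.

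\subsection{Depth}

Fix a field $\Bbbk$. The \emph{depth} of $\Delta$ is the largest $k\leq\dim\Delta$ such that $\skel_k\Delta$ is Cohen--Macaulay over $\Bbbk$. It is one less than the depth of the Stanley--Reisner ring $\Bbbk[\Delta]$ \cite{Smith}. For a vertex $v$ and a face $\sigma$ we have
\begin{align}
\depth(\Sigma*\Gamma)&=\depth\Sigma+\depth\Gamma+1,\label{eq:join}\\
\depth\Delta&\geq\min\{\depth(\Delta\setminus v),\ \depth\link_\Delta v+1\},\label{eq:del}\\
\depth\Delta&\leq\depth\link_\Delta\sigma+\#\sigma.\label{eq:link}
\end{align}
Here \eqref{eq:join} is the additivity of depth under tensor products. Inequality \eqref{eq:del} comes from the exact sequence
\[
0\to\Bbbk[v*\link_\Delta v]\to\Bbbk[\Delta]\to\Bbbk[\Delta\setminus v]\to0,
\]
and \eqref{eq:link} holds because links in a Cohen--Macaulay complex are Cohen--Macaulay.

Define $d(P)$ and $\nu(P)$ as in the introduction. Pure shellable complexes are Cohen--Macaulay, so $1\leq\nu(P)\leq d(P)$. By \eqref{eq:join} and \eqref{eq:link}, every spanning chain satisfies
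\begin{equation}\label{eq:upper}
d(P)\leq\sum_{j=1}^t d([x_{j-1},x_j]).
\end{equation}
Since $d=1$ on a cover relation, $d(P)$ is at most the length of any maximal chain.

If $|P|$ has a vertex, then $\nu(P)\geq2$. If $|P|$ is connected and has at least two vertices, then $\nu(P)\geq3$ by Lemma~\ref{lem:facts}(4). If $|P|$ is disconnected, then $d(P)=2$.

\subsection{Groups}

We write $\cl(G)$ for the chief length of $G$. If $H$ acts on $N$ by automorphisms, then $\cP(N,H)$ denotes the poset of nontrivial proper $H$-invariant subgroups of $N$. The following classical results are in \cite[Chapters 6--8 and 10]{Gor}.

\begin{itemize}
\item \emph{Coprime action.} If a $p$-group $V$ acts on a $p'$-group $U$, then for each prime $\ell$ there are $V$-invariant Sylow $\ell$-subgroups of $U$, and they are conjugate under $C_U(V)$.
\item \emph{Burnside's theorems.} Let $Q$ be a Sylow $\ell$-subgroup of $G$. Elements of $Z(Q)$ that are conjugate in $G$ are conjugate in $N_G(Q)$. If $Q$ is central in $N_G(Q)$, then $G$ has a normal $\ell$-complement.
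\item \emph{The Glauberman--Thompson theorem.} If $Q$ is a Sylow $\ell$-subgroup of $G$ with $\ell$ odd, and $N_G(Z(J(Q)))$ has a normal $\ell$-complement, then so does $G$. Here $J(Q)$ is the Thompson subgroup.
\item \emph{Thompson's theorem.} A group with a fixed-point-free automorphism of prime order is nilpotent.
\end{itemize}

We also use that $\cP(T,A)\neq\emptyset$ whenever $T$ is nonabelian simple and $A\leq\Aut(T)$ is solvable \cite[Lemma 3.1]{ShW}.

From the classification we need the structure of $\Out(T)$ \cite[Theorems 2.5.1 and 2.5.12]{GLS}. It is a $2$-group if $T$ is alternating, sporadic or the Tits group. If $T$ is of Lie type, then $\Out(T)$ is an extension of the group of outer diagonal automorphisms by the supersolvable group $\Phi\Gamma$ of field and graph automorphisms. The former group is cyclic unless $T=P\Omega^+_{4k}(q)$ with $q$ odd. In that case $\Out(T)$ is the direct product of a cyclic group with a dihedral group of order $8$ (for $k>2$) or with $S_4$ (for $k=2$). Thus $\Out(T)$ is always solvable, and it is supersolvable unless $T=P\Omega_8^+(q)$ with $q$ odd.

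\section{Tight chains}\label{sec:tight}

Fix a left-modular chain $\mathbf m=\{\hat0=m_0<m_1<\dots<m_r=\hat1\}$ in a lattice $L$. For $a\leq b$, put
\[
\mu_i(a,b)=a\vee(m_i\wedge b)=(a\vee m_i)\wedge b,
\]
so that $a=\mu_0(a,b)\leq\dots\leq\mu_r(a,b)=b$. For $x\in[a,b]$, the two expressions give
\begin{equation}\label{eq:compare}
x\leq\mu_i(a,b)\iff x\leq a\vee m_i,
\qquad
\mu_i(a,b)\leq x\iff m_i\wedge b\leq x.
\end{equation}
The \emph{left-modular labeling} (see \cite[Section 3]{W12}) labels a cover relation $a\lessdot b$ with the least $i$ such that $\mu_i(a,b)=b$.

\begin{defn}
An interval $[a,b]$ with $a<b$ is \emph{monochromatic} if every $\mu_i(a,b)$ equals $a$ or $b$. A spanning chain is \emph{tight} if all of its gaps are monochromatic.
\end{defn}

By \eqref{eq:compare}, the cover relations in $[a,\mu_i(a,b)]$ have labels at most $i$, and those in $[\mu_i(a,b),b]$ have labels greater than $i$. Hence $[a,b]$ is monochromatic exactly when all of its cover relations have the same label. Every maximal chain is tight, and so is $\mathbf m$.

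Let $A(a,b)$ be the set of $x\in[a,b]$ that are comparable with $\mu_i(a,b)$ for every $i$. This set contains each $\mu_i(a,b)$, and it is all of $[a,b]$ when $[a,b]$ is monochromatic.

\begin{defn}
A subposet $P\subseteq L$ with least element $p$ and greatest element $q>p$ is \emph{closed} if $A(a,b)\subseteq P$ for all $a\leq b$ in $P$.
\end{defn}

Intervals of $L$ are closed. If $P$ is closed and $x\in P\setminus\{p,q\}$, then $P\cap[p,x]$ and $P\cap[x,q]$ are closed. The next lemma plays the role of \cite[Lemma 11.5]{BW} and \cite[Lemma 4.2]{W12}.

\begin{lem}\label{lem:shed}
Let $P$ be closed, with least element $p$ and greatest element $q$. If $P\neq A(p,q)$, then $|P|$ has a shedding vertex $x$ such that $P\setminus x$ is closed.
\end{lem}

\begin{proof}
Some element of $P$ is incomparable with some $\mu_i(p,q)$. Put $m=m_i$. By \eqref{eq:compare}, the set
\[
Y=\{y\in P: y\nleq p\vee m\text{ and }m\wedge q\nleq y\}
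\]
is nonempty, and it contains neither $p$ nor $q$. Let $u$ be a minimal element of $\{y\wedge m:y\in Y\}$, and let $x$ be maximal among the $y\in Y$ with $y\wedge m=u$. We claim that $x$ is incomparable with $\mu_i(a,b)$ whenever $a<x<b$ in $P$.

Suppose that $x\leq a\vee m$. Then $a\nleq p\vee m$, since otherwise $x\leq p\vee m$. Also $m\wedge q\nleq a$, since $a<x$. Thus $a\in Y$, and the minimality of $u$ gives $a\wedge m=u$. Now
\[
x=(a\vee m)\wedge x=a\vee(m\wedge x)=a\vee u=a,
\]
a contradiction.

Suppose instead that $m\wedge b\leq x$, so that $m\wedge b=u$. Then $b\nleq p\vee m$, since $x<b$. Also $m\wedge q\nleq b$, since otherwise $m\wedge q\leq m\wedge b\leq x$. Thus $b\in Y$, contrary to the maximality of $x$. By \eqref{eq:compare}, the claim follows.

The claim shows that $x\notin A(a,b)$ for all $a\leq b$ in $P\setminus x$. Hence $P\setminus x$ is closed. Finally, let $\sigma\ni x$ be a face of $|P|$, and let $a<x<b$ be the neighbors of $x$ in $\sigma\cup\{p,q\}$. The element $\mu_i(a,b)$ lies in $P\cap[a,b]$, and differs from $a$, $x$ and $b$ by the claim. It can therefore be exchanged for $x$ in $\sigma$.
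\end{proof}

We treat several properties at once. Call a property $\cQ$ of pairs $(\Delta,k)$, where $\Delta$ is a complex and $k$ an integer, \emph{inductive} if it satisfies the following two conditions.
\begin{itemize}
\item[(I1)] If $v$ is a shedding vertex of $\Delta$, and both $(\Delta\setminus v,k)$ and $(\link_\Delta v,k-1)$ have $\cQ$, then $(\Delta,k)$ has $\cQ$.
\item[(I2)] If $(\Gamma,k-1)$ has $\cQ$, then so does $(v*\Gamma,k)$, where $v$ is a new vertex.
\end{itemize}

\begin{lem}\label{lem:inductive}
Each of the following properties is inductive:
\begin{enumerate}
\item $\skel_k\Delta$ is vertex-decomposable;
\item $\skel_k\Delta$ is shellable;
\item $\depth\Delta\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (3), apply \eqref{eq:del} and \eqref{eq:join}. Properties (1) and (2) always hold when $k\leq0$, so assume that $k\geq1$. A shedding vertex $v$ of $\Delta$ is a shedding vertex of $\skel_k\Delta$, with deletion $\skel_k(\Delta\setminus v)$ and link $\skel_{k-1}\link_\Delta v$. This gives (I1) for both properties.

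To prove (I2) for (2), list first the facets $v\cup\sigma$, where $\sigma$ runs through a shelling of $\skel_{k-1}\Gamma$. The remaining facets of $\skel_k(v*\Gamma)$ are the $k$-dimensional faces of $\Gamma$. Their boundaries have already appeared, so they may follow in any order.

To prove (I2) for (1), we induct on the number of vertices of $\Gamma$. If $\skel_{k-1}\Gamma$ is a simplex, then it equals $\Gamma$, and $\skel_k(v*\Gamma)=v*\Gamma$ is a simplex. Otherwise $\skel_{k-1}\Gamma$ has a shedding vertex $w$ such that $\skel_{k-1}(\Gamma\setminus w)$ and $\skel_{k-2}\link_\Gamma w$ are vertex-decomposable. Let $\sigma\ni w$ be a face of $\skel_k(v*\Gamma)$. If $v\notin\sigma$, we may exchange $w$ for $v$. If $v\in\sigma$, then $\sigma\setminus v$ is a face of $\skel_{k-1}\Gamma$, and we make the exchange there. So $w$ is a shedding vertex of $\skel_k(v*\Gamma)$. Its deletion $\skel_k(v*(\Gamma\setminus w))$ and its link $\skel_{k-1}(v*\link_\Gamma w)$ are vertex-decomposable by induction.
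\end{proof}

\begin{thm}\label{thm:reduction}
Let $\cQ$ be an inductive property and $k$ an integer. Suppose that $(\Lambda(\mathbf x),k-t+1)$ has $\cQ$ whenever $\mathbf x$ is a tight chain of length $t$. Then $(|L|,k)$ has $\cQ$.
\end{thm}

\begin{proof}
Consider any spanning chain $x_0<\dots<x_t$, together with closed posets $P_1,\dots,P_t$ such that $P_j$ has least element $x_{j-1}$ and greatest element $x_j$. Put $\Delta=|P_1|*\dots*|P_t|$. We show by induction on the number of vertices of $\Delta$ that $(\Delta,k-t+1)$ has $\cQ$. The theorem is the case $t=1$, $P_1=L$.

The link in $\Delta$ of a vertex $x\in P_j$ is a join of the same form with $t+1$ factors, obtained by replacing $P_j$ with $P_j\cap[x_{j-1},x]$ and $P_j\cap[x,x_j]$. So by induction $(\link_\Delta x,k-t)$ has $\cQ$ for every vertex $x$.

\smallskip
\noindent\emph{Case 1: some $P_j\neq A(x_{j-1},x_j)$.} Take $x\in P_j$ as in Lemma~\ref{lem:shed}. It is a shedding vertex of $\Delta$. Since $P_j\setminus x$ is closed, $(\Delta\setminus x,k-t+1)$ has $\cQ$ by induction. Apply (I1).

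\smallskip
\noindent\emph{Case 2: every $P_j=A(x_{j-1},x_j)$, and some gap is not monochromatic.} Then some $x=\mu_i(x_{j-1},x_j)$ is a vertex of $|P_j|$, and it is comparable with all of $P_j$. Thus $\Delta=x*\link_\Delta x$, and we apply (I2).

\smallskip
\noindent\emph{Case 3: every $P_j=A(x_{j-1},x_j)$, and every gap is monochromatic.} Then $P_j=[x_{j-1},x_j]$ for all $j$, so $\Delta$ is the link of a tight chain and the hypothesis applies.
\end{proof}

\section{Vertex-decomposable skeleta and depth}\label{sec:skeleta}

We keep the notation of Section~\ref{sec:tight}. The decomposition gives an exact criterion in every dimension.

\begin{cor}\label{cor:criterion}
The complex $\skel_k|L|$ is vertex-decomposable if and only if $\skel_{k-t+1}\Lambda(\mathbf x)$ is vertex-decomposable for every tight chain $\mathbf x$, where $t$ is the length of $\mathbf x$. The same holds for shellability.
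\end{cor}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:inductive} and Theorem~\ref{thm:reduction}. For necessity, note that $\skel_{k-t+1}\Lambda(\mathbf x)$ is either $\{\emptyset\}$ or a link in $\skel_k|L|$.
\end{proof}

\begin{thm}\label{thm:tau}
Let $\tau$ be the least length of a tight chain. Then $\skel_{\tau-1}|L|$ is vertex-decomposable. Moreover, $\skel_\tau|L|$ is vertex-decomposable if $L$ has no obstruction of length $\tau$, and is not shellable otherwise.
\end{thm}

\begin{proof}
Let $\mathbf x$ be a tight chain of length $t\geq\tau$. Then $\skel_{\tau-t}\Lambda(\mathbf x)$ has dimension at most $0$, so Corollary~\ref{cor:criterion} gives the first assertion.

For the second, we need only examine $\skel_1\Lambda(\mathbf x)$ when $t=\tau$. If all gaps of $\mathbf x$ are cover relations, then $\Lambda(\mathbf x)=\{\emptyset\}$. If at least two are not, then $\Lambda(\mathbf x)$ is connected. If exactly one is not, then $\Lambda(\mathbf x)$ is the order complex of that gap. By Lemma~\ref{lem:facts}(4), $\skel_1\Lambda(\mathbf x)$ is thus vertex-decomposable unless $\mathbf x$ is an obstruction.

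Conversely, if $\mathbf x$ is any obstruction of length $\tau$, then $\skel_1\Lambda(\mathbf x)$ is a non-shellable link in $\skel_\tau|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $L$ is graded or $\mathbf m$ is modular, then the left-modular labeling uses all $r$ labels on every maximal chain \cite[Theorems 4.7 and 4.10]{W12}. Refine a tight chain to a maximal chain. Each gap contributes only one label, so there are at least $r$ gaps. As $\mathbf m$ is tight, we have $\tau=r$, and Theorem~\ref{thm:tau} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $s$ be the first minimum. Then $d(L)\leq s$ by \eqref{eq:upper}. For a tight chain $\mathbf x$ of length $t$, equation \eqref{eq:join} gives
\[
\depth\Lambda(\mathbf x)=\sum_{j=1}^t d([x_{j-1},x_j])-t-1\geq(s-2)-t+1.
\]
Hence $\depth|L|\geq s-2$ by Lemma~\ref{lem:inductive} and Theorem~\ref{thm:reduction}.

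Now let $s$ be the second minimum. Maximal chains are tight, so each has length at least $s$. Thus $\skel_{s-2}|L|$ is pure of dimension $s-2$. For a tight chain $\mathbf x$ of length $t$, repeated use of Lemma~\ref{lem:facts}(3) shows that $\skel_e\Lambda(\mathbf x)$ is vertex-decomposable, where
\[
e=\sum_{j=1}^t\nu([x_{j-1},x_j])-t-1\geq(s-2)-t+1.
\]
By Lemma~\ref{lem:facts}(2) and Corollary~\ref{cor:criterion}, $\skel_{s-2}|L|$ is vertex-decomposable.
\end{proof}

\begin{rem}
The bounds of \cite[Theorem 4.3]{W12} for left-modular labelings follow from Theorem~\ref{thm:depth} by estimating $\nu\geq1$ on cover relations and $\nu\geq2$ on all other gaps.
\end{rem}

\begin{example}\label{ex:leftmod}
Let $B$ be the six-element lattice for which $|B|$ consists of two disjoint edges. Placing a chain of $r-1$ new elements above $B$ gives a graded lattice with a modular chain of length $r$ that is itself an obstruction. So the dimension $r-1$ in Theorem~\ref{thm:main}(1) is best possible for every $r$.

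Next let $r\geq2$, and form $L$ from $B\times\{0,1\}$ by subdividing the cover relation $(\hat1_B,0)\lessdot(\hat1_B,1)$ into a chain $m_1<\dots<m_r$. For $1\leq i<r$, the elements incomparable with $m_i$ are the $(y,1)$ with $y\neq\hat1_B$. Their meets $(y,0)$ with $m_i$ are distinct, so $m_i$ is left-modular. Thus $L$ has a left-modular chain of length $r$. But the link of the atom $(\hat0_B,1)$ is $|B|$, so $\skel_k|L|$ is not shellable for any $k\geq2$. The hypothesis that $L$ is graded or the chain is modular therefore cannot be dropped from Theorem~\ref{thm:W} or Theorem~\ref{thm:main}.
\end{example}

\section{Invariant subgroups of simple groups}\label{sec:invariant}

The proof of Theorem~\ref{thm:conn} follows the pattern of Thompson's proof of his theorem on fixed-point-free automorphisms. That argument leaves a case at the prime $2$, which we settle first. Standard facts on groups of Lie type are taken from \cite[Chapters 2--4]{GLS}.

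\begin{lem}\label{lem:sylow2}
Let $T$ be a nonabelian simple group with a Sylow $2$-subgroup $Q$ such that $N_T(Q)=Q$. If $v\in\Aut(T)$ has odd prime order $p$ and normalizes $Q$, then $C_Q(v)\neq1$.
\end{lem}

\begin{proof}
Recall that an involution is \emph{$2$-central} if its centralizer has odd index. By Burnside's theorem, each class of $2$-central involutions of $T$ meets $Z(Q)$ in exactly one element. So it suffices to find such a class that is fixed by $v$.

Since $N_T(Q)$ is a $2$-group, $v$ is not inner. Thus $p$ divides $|\Out(T)|$, and $T$ is of Lie type. Write $T=O^{s'}(\mathbf G^F)$, where $\mathbf G$ is a simple algebraic group of adjoint type in characteristic $s$ and $F$ is a Steinberg endomorphism. Let $q$ be the associated field size.

\smallskip
\noindent\emph{Characteristic $2$.} Here $N_T(Q)$ is a Borel subgroup, so the Cartan subgroup of $T$ is trivial. For the simple Suzuki and Ree groups, the Cartan subgroup has order $q-1$ or $(q-1)^2$ with $q\geq8$. For the other groups it has order
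\[
|\mathbf G^F:T|^{-1}\prod_J\bigl(q^{|J|}-1\bigr),
\]
where $J$ runs over the orbits of $F$ on the Dynkin diagram. For simple $T$, this equals $1$ only if $T$ is untwisted and $q=2$. Among those groups, only $P\Omega_8^+(2)$ has an outer automorphism of odd prime order. In that group $Z(Q)$ is a root subgroup of order $2$, which $v$ centralizes.

\smallskip
\noindent\emph{Odd characteristic.} We have $\Aut(T)=\mathbf G^F\rtimes\Phi\Gamma$. Write $v=gw$ with $g\in\mathbf G^F$ and $w\in\Phi\Gamma$, so that $w$ has order $1$ or $p$. An involution of $T$ is semisimple, so it lies in an $F$-stable maximal torus $\mathbf S$, and $\mathbf G^F=\mathbf S^FT$. Therefore $g$ fixes every class of involutions of $T$. It remains to show that $w$ fixes a class of $2$-central involutions, and we may assume that $w\neq1$.

The group ${}^3D_4(q)$ has only one class of involutions, so there is nothing to prove for it.

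If $T=P\Omega_8^+(q)$, let $\alpha$ be the central node of the Dynkin diagram. The involution $z=h_\alpha(-1)$ is fixed by $\Phi\Gamma$. It is the image of an element acting as $-1$ and $1$ on the summands of an orthogonal decomposition of the natural module into two $4$-spaces of plus type. The stabilizer $O_4^+(q)\wr C_2$ of this decomposition has odd index in $O_8^+(q)$: both orders have $2$-part $8a^4$, where $a$ is the $2$-part of $q^2-1$. Hence $z$ is $2$-central.

In all other cases, $w$ is a field automorphism of order $p$. Then $\langle w\rangle$ is generated by the restriction of a Steinberg endomorphism $F_0$ with $F_0^p=F$. The group $\mathbf G^{F_0}$ has the same type as $\mathbf G^F$, with field size $q_0$ satisfying $q_0^p=q$. By the order formulas, $|\mathbf G^F:\mathbf G^{F_0}|$ is a power of $s$ times a product of integers $(q_0^{ip}\pm1)/(q_0^i\pm1)$, each of which is odd. So $w$ centralizes a Sylow $2$-subgroup of $\mathbf G^F$, and hence one of $T$.
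\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Identify $T$ with $\Inn(T)$, and write $\cP=\cP(T,A)$. Recall that $\cP$ is nonempty.

Suppose that $A=1$. By \cite{Shen} (or \cite[Theorem 1.1]{Freedman}), any two members of $\cP$ are joined by a sequence in which consecutive terms intersect nontrivially. Hence $\cP$ is connected.

Suppose that $B=A\cap T\neq1$. As $B$ is solvable, it belongs to $\cP$. Each $U\in\cP$ is normalized by $B$, so $UB\leq N_T(U)<T$. Thus $U\leq UB\geq B$ in $\cP$, and $\cP$ is connected.

We may now assume that $A\neq1$ and that $A$ embeds in $\Out(T)$. If $A$ is supersolvable, let $V$ be a normal subgroup of $A$ of prime order. If not, then $T=P\Omega_8^+(q)$ with $q$ odd, and $A$ is a subgroup of the product of $S_4$ and a cyclic group. Since $A$ is not supersolvable, it meets the normal four-group of $S_4$ nontrivially, and we let $V$ be this intersection. In either case $V$ is a normal $p$-subgroup of $A$ for some prime $p$, and either $|V|=p$, or $|V|=4$ and $T=P\Omega_8^+(q)$ with $q$ odd.

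If $U\in\cP$ has $C_U(V)\neq1$, then $U\geq C_U(V)\leq C_T(V)$ in $\cP$. So all such $U$ lie in a single component. Suppose for a contradiction that $\cP$ has a component $\cY$ with $C_U(V)=1$ for every $U\in\cY$.

Counting fixed points shows that each $U\in\cY$ is a $p'$-group. By coprime action, $U$ has a unique $V$-invariant Sylow $\ell$-subgroup for each prime $\ell$. This subgroup is $A$-invariant, since $V$ is normal in $A$.

Let $\ell$ be any prime dividing the order of a member of $\cY$. By the previous paragraph $\cY$ contains an $\ell$-group; let $Q$ be one of largest order. Then $N_T(Q)\in\cY$. The $A$-invariant Sylow $\ell$-subgroup of $N_T(Q)$ contains $Q$, and so equals $Q$. Therefore $Q$ is a Sylow $\ell$-subgroup of $T$.

\smallskip
\noindent\emph{Case 1: $|V|=p$.} By Thompson's theorem, every member of $\cY$ is nilpotent. The group $N_T(Z(J(Q)))$ is proper and $A$-invariant and contains $Q$, so it lies in $\cY$. If $\ell$ is odd, the Glauberman--Thompson theorem now gives $T$ a normal $\ell$-complement, which is absurd. Hence every member of $\cY$ is a $2$-group. In particular $p$ is odd, $N_T(Q)=Q$ and $C_Q(V)=1$. This contradicts Lemma~\ref{lem:sylow2}.

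\smallskip
\noindent\emph{Case 2: $|V|=4$ and $T=P\Omega_8^+(q)$.} Here $N_T(Q)$ has odd order. If $\ell$ divides $q$, then $N_T(Q)$ is a Borel subgroup, whose order $q^{12}(q-1)^4/4$ is even. So $\ell$ does not divide $q$, and any $1\neq z\in Z(Q)$ is the image of a semisimple element of $\mathrm{Spin}_8^+(q)$.

The Weyl group of type $D_4$ contains $-1$, and semisimple elements of the algebraic group $\mathrm{Spin}_8$ have connected centralizers. By the Lang--Steinberg theorem, $z$ is therefore conjugate to $z^{-1}$ in $T$ (compare \cite{TZ}). By Burnside's theorem they are conjugate in $N_T(Q)$. As $z\neq z^{-1}$, the order of $N_T(Q)$ is even, a contradiction.
\end{proof}

We next pass from simple groups to nonabelian chief factors. Part (1) of the following lemma is essentially \cite[Lemma 3.2]{ShW}, and part (2) is familiar from the theory of primitive groups \cite{AS}.

\begin{lem}\label{lem:power}
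Let $N=T_1\times\dots\times T_k$, where each $T_i$ is isomorphic to the nonabelian simple group $T$. Let $H$ act on $N$, permuting the $T_i$ transitively.
\begin{enumerate}
\item No maximal element of $\cP(N,H)$ is an abelian group of prime power order.
\item If $T\notin\cS(H)$, then $\cP(N,H)$ is nonempty.
\item If $\cS(T)\cap\cS(H)=\emptyset$, then every minimal element of $\cP(N,H)$ is elementary abelian, and $\cP(N,H)$ is connected and has at least two elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $U$ is such an element, of order a power of $p$. The group $N_N(U)$ is proper and $H$-invariant, so it equals $U$. Then $U$ is a Sylow $p$-subgroup of $N$ that is central in its normalizer. By Burnside's theorem $N$ has a normal $p$-complement, which is impossible since $N$ is perfect.

\smallskip
(2) Let $A\leq\Aut(T_1)$ be the group induced by the stabilizer of $T_1$ in $H$, and put $B=A\cap\Inn(T_1)$. Each $W\in\cP(T_1,A)$ has exactly one $H$-translate in each $T_i$. Let $\widetilde W$ be the product of these translates. Then $W\mapsto\widetilde W$ is an order-preserving map from $\cP(T_1,A)$ to $\cP(N,H)$.

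By hypothesis $B\neq\Inn(T_1)$. If $B\neq1$, then $B$ gives an element of $\cP(T_1,A)$. If $B=1$, then $A$ embeds in $\Out(T_1)$ and so is solvable, and again $\cP(T_1,A)\neq\emptyset$.

\smallskip
(3) A minimal element $U$ is characteristically simple. If it is not abelian, then it is a direct power of some $S\in\cS(T)$, and $H$ permutes the factors transitively. Since $S\notin\cS(H)$, part (2) applied to $U$ contradicts minimality. So $U$ is elementary abelian. By (1) and (2), the poset has at least two elements.

The group $B$ is a section of both $T$ and $H$, so it is solvable. Hence $A$ is solvable, and $\cP(T_1,A)$ is connected by Theorem~\ref{thm:conn}. Thus all the subgroups $\widetilde W$ lie in one component of $\cP(N,H)$. For a minimal element $U$, let $W$ be the projection of $U$ to $T_1$. It is $A$-invariant and abelian, and it is nontrivial by transitivity. So $W\in\cP(T_1,A)$ and $U\leq\widetilde W$. Every minimal element therefore lies in that one component.
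\end{proof}

\section{Applications to the subgroup lattice}\label{sec:subgroup}

For a group $X$, put
\[
f(X)=\cl(X)+n(X)+c(X).
\]
We prove the lower bound of Theorem~\ref{thm:groups} for all intervals. The comparison of chief lengths in the proof is that of \cite[Lemma 3.3]{ShW}, and the use of simple sections has a precursor for direct products in \cite[Section 5]{ShW}.

\begin{thm}\label{thm:intervals}
If $H$ is a proper subgroup of $K$, then the interval $[H,K]$ of $L(K)$ satisfies $\nu([H,K])\geq f(K)-f(H)$.
\end{thm}

\begin{proof}
We induct on $|K:H|$.

Suppose first that $K$ has a normal subgroup $N$ with $H<HN<K$. For $H\leq X\leq Y\leq K$, Dedekind's identity gives
\[
(X\vee HN)\cap Y=X(N\cap Y)\leq X\vee(HN\cap Y),
\]
and the reverse inclusion holds in any lattice. So $H<HN<K$ is a left-modular chain in $[H,K]$. With respect to this chain, $[H,K]$ is not monochromatic. Hence every gap of a tight chain $H=X_0<\dots<X_t=K$ has index smaller than $|K:H|$. By induction,
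\[
\sum_{j=1}^t\nu([X_{j-1},X_j])\geq\sum_{j=1}^t\bigl(f(X_j)-f(X_{j-1})\bigr)=f(K)-f(H),
\]
and Theorem~\ref{thm:depth} gives the result.

Suppose now that there is no such normal subgroup. Let $M$ be the core of $H$ in $K$, and let $N/M$ be a minimal normal subgroup of $K/M$. Then $N\nleq H$, so $HN=K$. Write $N/M\cong T^k$ with $T$ simple.

Let $e$ be the number of chief factors of $H$ between $M$ and $H\cap N$. We have $K/N\cong H/(H\cap N)$, and $H$ has at least as many chief factors below $M$ as $K$ does. Therefore
\begin{equation}\label{eq:cl}
\cl(K)-\cl(H)\leq1-e.
\end{equation}
A simple section of $K$ is a section of one of $M$, $N/M$ and $K/N$. Hence $\cS(K)=\cS(H)\cup\cS(T)$.

If $T$ is abelian or $T\in\cS(H)$, then $\cS(K)=\cS(H)$, and $f(K)-f(H)\leq1\leq\nu([H,K])$. So assume that $T$ is nonabelian and $T\notin\cS(H)$. The poset $\cS(T)$ has greatest element $T$. It follows that $n(K)\leq n(H)+1$ and $c(K)\leq c(H)+1$, and that $c(K)\leq c(H)$ if $\cS(T)$ meets $\cS(H)$.

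Since $K=HN$, the group $H$ permutes the simple factors of $N/M$ transitively. Put $\cP=\cP(N/M,H)$ and $D=(H\cap N)/M$. The map $X\mapsto(X\cap N)/M$ identifies the open interval $(H,K)$ with $\{U\in\cP:U>D\}$. When $e=0$ this is all of $\cP$.

\smallskip
\noindent\emph{Case 1: $\cS(T)$ meets $\cS(H)$.} By \eqref{eq:cl}, we have $f(K)-f(H)\leq2-e$. So we may assume that $e=0$. Then $(H,K)$ is nonempty by Lemma~\ref{lem:power}(2), and $\nu([H,K])\geq2$.

\smallskip
\noindent\emph{Case 2: $\cS(T)$ and $\cS(H)$ are disjoint.} Now $f(K)-f(H)\leq3-e$, so we may assume that $e\leq1$. If $e=1$, then $D$ is a minimal element of $\cP$. By Lemma~\ref{lem:power}(3) and (1), it is not a maximal element. So $(H,K)$ is nonempty, and $\nu([H,K])\geq2$. If $e=0$, then $(H,K)$ is connected with at least two elements by Lemma~\ref{lem:power}(3), and $\nu([H,K])\geq3$.
\end{proof}

Taking $H=1$ and $K=G$ and using Lemma~\ref{lem:facts}(2), we obtain the first assertion of Theorem~\ref{thm:groups}.

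\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $G$ is not solvable, then $n(G)+c(G)\geq2$, so $\nu(L(G))\geq r+2$. Thus the $r$-skeleton is vertex-decomposable and pure of dimension $r$, and the depth is at least $r$.

If $G$ is solvable, then $L(G)$ has an $EL$-labeling \cite{W08}. So $|L(G)|$ is vertex-decomposable \cite[Section 11]{BW}, and so are its skeleta. By a theorem of Kohler \cite{Kohler}, $L(G)$ has a maximal chain of length $r$. Hence the $r$-skeleton has a facet of dimension $r-2$, and $r\leq\nu(L(G))\leq d(L(G))\leq r$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:conn} cannot be avoided. Given $T$ and $A$ as there, the group $G=T\rtimes A$ has chief length $r=\cl(A)+1$. By Kohler's theorem, $L(A)$ has a maximal chain of length $r-1$. If $\depth|L(G)|\geq r$, then \eqref{eq:upper} gives $d([A,G])\geq3$, and so $(A,G)\cong\cP(T,A)$ is connected.
\end{rem}

It remains to show that the bounds are attained. We use Dickson's list of the subgroups of $L_2(q)$ \cite[II.8.27]{Huppert}.

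\begin{example}\label{ex:L2}
Let $S=L_2(q)$, where $q=2^a$ and $a$ is an odd prime. The maximal subgroups of $S$ are the Borel subgroups and the dihedral groups of orders $2(q-1)$ and $2(q+1)$. All are solvable, so $\cS(S)=\{S\}$.

Let $z$ be an involution in a dihedral subgroup $D$ of order $2(q+1)$. A subgroup $U$ with $\langle z\rangle<U\leq D$ contains a nontrivial subgroup $Z$ of order dividing $q+1$, and $N_S(Z)=D$. Any maximal subgroup containing $U$ must be dihedral of order $2(q+1)$, so it normalizes $Z$ and equals $D$. These subgroups $U$ therefore form a component of the open interval $(\langle z\rangle,S)$. The component contains both $D$ and a subgroup of order $6$. Another component contains the Sylow $2$-subgroup and the Borel subgroup that contain $z$.

Hence $d([\langle z\rangle,S])=2$, and $d(L(S))\leq3$ by \eqref{eq:upper}. Moreover, the group $S\times C_2^{r-1}$ has chief length $r$, and its subgroup lattice has an obstruction of length $r+1$ passing through $\langle z\rangle$ and $S$. So its $(r+1)$-skeleton is not shellable.
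\end{example}

\begin{example}\label{ex:twisted}
Let $X=L_2(11)$, and let $Y\cong A_5$ be a maximal subgroup of index $11$. Let $T=L_2(p)$ for a prime $p>11$ with $p\equiv1\pmod{10}$, and identify $Y$ also with a maximal subgroup of $T$. Let $N\cong T^{11}$ be the base group of the associated twisted wreath product. Thus $X$ permutes the factors of $N$ as it permutes the cosets of $Y$, and $Y$ acts on the first factor $T_1=T$ by conjugation. We claim that $R=\widetilde Y\cong A_5^{11}$ is both minimal and maximal in $\cP(N,X)$.

Let $1\neq U\leq R$ be $X$-invariant. Its projection to $T_1$ is a nontrivial normal subgroup of $Y$, so $U$ is a subdirect product of the factors of $R$. By Scott's lemma \cite{Scott}, $U$ is a product of diagonal subgroups indexed by the blocks of a partition of the factors. This partition is $X$-invariant and $X$ is primitive, so $U=R$ or $U\cong A_5$. In the second case $X$ would act nontrivially on $U$ and so embed in $S_5$, which is impossible.

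Now let $U>R$ be $X$-invariant. Its projection to $T_1$ properly contains $Y$, so it is $T_1$. Then $U\cap T_1$ is normal in $T_1$ and contains $Y$. Hence $U\geq T_1$, and $U=N$. This proves the claim.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Only sharpness remains. Let $r\geq n\geq c\geq1$, and put $h=n-c$. Let $N_1,\dots,N_h$ be as in Example~\ref{ex:twisted}, for $h$ distinct primes $p$. Let $S_1,\dots,S_{c-1}$ be as in Example~\ref{ex:L2}, for $c-1$ distinct primes $a$. Put
\[
G_0=(N_1\times\dots\times N_h)\rtimes X,
\qquad
G=G_0\times S_1\times\dots\times S_{c-1}\times C_2^{\,r-n}.
\]
Then $\cl(G)=(h+1)+(c-1)+(r-n)=r$. By Dickson's list, $\cS(G_0)$ consists of $A_5$ and $h+1$ pairwise incomparable groups above it, while each $S_i$ is an isolated point of $\cS(G)$. Hence $n(G)=n$ and $c(G)=c$.

The lattice $L(X)$ has the maximal chain $1<C_{11}<C_{11}\rtimes C_5<X$. By Example~\ref{ex:twisted}, each interval $[N_1\cdots N_{i-1}X,\,N_1\cdots N_iX]$ has a maximal chain of length $2$. So $d(L(G_0))\leq3+2h$. Now apply \eqref{eq:upper} to the chain that adjoins the direct factors of $G$ one at a time. With Example~\ref{ex:L2}, this gives
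\[
d(L(G))\leq(3+2h)+3(c-1)+(r-n)=r+n+c.
\]
Theorem~\ref{thm:intervals} gives the reverse inequality. Thus $\depth|L(G)|=r+n+c-2$, over every field.
\end{proof}

\end{document}
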